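# The Ishihara property up to the boundary and at every point, and uniqueness of Wasserstein-valued harmonic maps

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $\Omega\subset\mathbb R^d$ is a bounded connected Lipschitz domain and $(X,\mathsf d)$ is a complete metric space. A map $u\in H^1(\Omega,X)$ has a trace $u^b$, a Korevaar–Schoen energy density $e(u)$, and an energy $\mathrm{Dir}(u)=\frac12\int_\Omega e(u)$. It is *harmonic* if it minimizes $\mathrm{Dir}$ among maps with the same trace.

Let $\lambda\in\mathbb R$. We call $E:X\to(-\infty,+\infty]$ an *$\mathrm{EVI}_\lambda$ functional* if it is lower semicontinuous, has dense domain, and generates a flow $(S_t)_{t\ge0}$ on $X$, locally absolutely continuous for $t>0$, with
$$\tfrac12\tfrac{d}{dt}\mathsf d^2(S_tz,z')+\tfrac\lambda2\mathsf d^2(S_tz,z')\le E(z')-E(S_tz)\qquad\text{for all }z,z'\text{ and a.e. }t>0.$$

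We write $\omega_x$ for harmonic measure, $P[f](x)=\int f\,d\omega_x$, and $G\nu$ for the Green potential, so that $-\Delta G\nu=\nu$.

### Previous results

Harmonic maps pull convex functions back to subharmonic ones. This is classical for manifolds [I], and was proved for nonpositively curved targets by Fuglede [F]. For *Lipschitz* $\lambda$-convex functions, Lytchak and Stadler [LS] proved $\Delta E(u)\ge\lambda e(u)$ for CAT($\kappa$) targets, and noted that only contracting gradient flows are needed. See [GN] for RCD sources and CAT(0) targets.

For general targets, the best result we know is that of Lavenant, Monsaingeon, Tamanini and Vorotnikov [LMTV, Theorem 2.4]. If $\partial\Omega$ is $C^{2,\alpha}$, $u$ is harmonic, $E$ is $\mathrm{EVI}_0$ and $E(u^b)\in L^1(\partial\Omega)$, then $E(u)\in L^1(\Omega)$ and
$$\int_\Omega(-\Delta\varphi)E(u)\le\int_{\partial\Omega}(-\partial_{\mathsf n}\varphi)E(u^b)\qquad\text{for }0\le\varphi\in C^2(\overline\Omega),\ \varphi|_{\partial\Omega}=0.\tag{1.1}$$

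The motivating target is the Wasserstein space. Brenier [B] conjectured that the entropy of a harmonic map is subharmonic, and that absolute continuity propagates from the boundary. Inequality (1.1) gives this almost everywhere in $\Omega$, under an integrability hypothesis on the whole boundary.

Uniqueness for the Wasserstein Dirichlet problem is stated as open in [L] and [LMTV]. For source and target dimensions at least two, we know of uniqueness and continuity results only for special families, such as Dirac masses or elliptically contoured distributions [L]. The recent paper [KLV] treats existence and optimality conditions for Neumann problems.

### New results

The first theorem turns (1.1) into an identity, for every $\lambda$ and on Lipschitz domains.

**Theorem A.** *Let $u:\Omega\to X$ be harmonic, and let $E$ be an $\mathrm{EVI}_\lambda$ functional with $E(u^b)^+\in L^1(\omega)$. Then $E(u^b)\in L^1(\omega)$ and $E(u)\in L^1_{\rm loc}(\Omega)$. The distribution $\nu=\Delta E(u)-\lambda e(u)$ is a nonnegative measure, and*
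$$E(u)+\lambda\,Ge(u)+G\nu=P[E(u^b)]\qquad\text{a.e. in }\Omega.\tag{1.2}$$

Thus $E(u)$ takes exactly the boundary values $E(u^b)$. On a $C^{2,\alpha}$ domain all terms of (1.2) are integrable, and testing with $-\Delta\varphi$ gives (1.1) with its exact defect:
$$\int_\Omega(-\Delta\varphi)E(u)+\lambda\int_\Omega\varphi\,e(u)+\int_\Omega\varphi\,d\nu=\int_{\partial\Omega}(-\partial_{\mathsf n}\varphi)E(u^b).$$

In the remaining theorems, $X=(\mathcal P_2(D),W_2)$ with $D\subset\mathbb R^n$ closed and convex, and $u:\Omega\to X$ is an arbitrary harmonic map. Let $H$ be the Boltzmann entropy, $\mathfrak s(\mu)$ the mass of the singular part of $\mu$, and $\|\cdot\|$ the total variation norm.

**Theorem B.** *The map $u$ has a representative with $\operatorname{avg}_{B_r(x)}W_2^2(u,u(x))\to0$ as $r\to0$, at **every** $x\in\Omega$. For this representative:*

1. *If $E$ is as in Theorem A, then $E(u(x))+\lambda\,Ge(u)(x)\le P[E(u^b)](x)$ for every $x$.*
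2. *With no hypothesis on $u^b$, we have $e^{-H(u(x))/n}\ge P[e^{-H(u^b)/n}](x)$ for every $x$. If $H(u^b)<\infty$ on some set of positive measure, then $H(u)$ is finite everywhere and subharmonic in the sense of distributions.*

We always use this representative. Subharmonicity bounds the singular mass by an *average* of its boundary values. Our main result replaces the average by the *infimum*, and gives the same bound for the failure of uniqueness.

**Theorem C.** *Let $s_*=\operatorname{ess\,inf}_{\partial\Omega}\mathfrak s(u^b)$, and let $\tilde u$ be any harmonic map with the same trace as $u$. Then for every $x\in\Omega$,*
$$\mathfrak s(u(x))\le s_*,\qquad \tfrac12\|u(x)-\tilde u(x)\|\le s_*.$$
*In particular, if $u^b$ is absolutely continuous on a subset of $\partial\Omega$ of positive measure, then $u(x)$ is absolutely continuous for every $x\in\Omega$, and **the solution of the Dirichlet problem is unique**. For all $d\ge1$, $n\ge2$ and $s_*\in[0,1]$, there are examples attaining both bounds.*

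This is the analogue for harmonic maps of the known results on Wasserstein barycenters [AC, KP, M]. Finally, we determine exactly when there is a modulus of continuity independent of $n$.

**Theorem D.**

1. *If $d\le5$, there are $\alpha,C>0$ depending only on $d$ such that, for concentric balls $B_r\subset B_{2r}\subset\Omega$ and $x,x'\in B_r$,*
$$W_2(u(x),u(x'))\le C\Big(\frac{|x-x'|}{r}\Big)^{\alpha}\Big(r^{2-d}\int_{B_{2r}}e(u)\Big)^{1/2}.$$
2. *If $d\ge6$, there are harmonic maps $u_N:B_1\to\mathcal P_2(\mathbb R^{n_N})$ of uniformly bounded energy such that $\liminf_N\operatorname{diam}u_N(B_r)\ge1$ for every $r\in(0,1)$.*

We do not know whether each individual harmonic map is continuous when $d\ge6$.

**Origin of the methods.** The perturbation by a gradient flow in Theorem A comes from [BM, LS, LMTV]. Theorem C uses renormalization in the sense of DiPerna and Lions [DL]. The new point is that minimality itself supplies the commutator estimate, (5.3) below. Theorem D(1) follows Almgren's strategy of improving on the conical extension (see [DS]), using a Hardy-type instability as in [JK]. Theorem D(2) uses a calibration for the dual problem of [B, L], and an embedding in the spirit of [Z].

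## 2. Standard facts

Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$.

**Sobolev maps** [KS, §1; LW, §§3–4]. A map $u\in L^2(\Omega,X)$ belongs to $H^1$ if and only if the following holds for every unit vector $\theta$: on almost every line parallel to $\theta$, it agrees a.e. with a locally absolutely continuous curve, and the metric speed $|\partial_\theta u|$ lies in $L^2(\Omega)$. In that case
$$e(u)=d\cdot\operatorname{avg}_{\theta\in\mathbb S^{d-1}}|\partial_\theta u|^2.\tag{2.1}$$

The energy is lower semicontinuous under $L^2$ convergence. In a Lipschitz boundary chart, $u^b(\xi)$ is, for a.e. $\xi$, the limit of the absolutely continuous representative along the vertical segment ending at $\xi$. Hence traces commute with continuous operations whenever the resulting map is Sobolev.

**Potential theory.** Harmonic measure and surface measure are mutually absolutely continuous, and $\omega_x$ has an $L^2$ density [D]. For bounded $f$, $P[f]$ tends to $f$ nontangentially a.e. [HW].

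If $g\in C_c^\infty(\Omega)$, then $\phi=Gg$ belongs to $H_0^1(\Omega)\cap C^\infty(\Omega)\cap C(\overline\Omega)$ and vanishes on $\partial\Omega$. For $F\in H^1(\Omega)$, the function $P[F^b]$ is the variational harmonic extension of $F^b$. Therefore
$$\int_\Omega\nabla\phi\cdot\nabla F=\int_\Omega g\,(F-P[F^b]).\tag{2.2}$$

**EVI flows** [MS, Theorem 3.5 and Proposition 3.6]. Let $|\partial E|$ be the metric slope and $I_t=\int_0^te^{\lambda r}dr$.

* **(F1)** $S$ is a continuous semigroup, $\mathsf d(S_tz,S_tz')\le e^{-\lambda t}\mathsf d(z,z')$, and $E(S_tz)\uparrow E(z)$ as $t\downarrow0$.
* **(F2)** If $t>0$ and $E(z')<\infty$, then
$$\tfrac12e^{\lambda t}\mathsf d^2(S_tz,z')+I_t\big(E(S_tz)-E(z')\big)+\tfrac12I_t^2|\partial E|^2(S_tz)\le\tfrac12\mathsf d^2(z,z').$$
* **(F3)** The speed of $t\mapsto S_tz$ is $|\partial E|(S_tz)$ for a.e. $t$. For all $t>0$,
$$E(S_tz)-E(z')\le|\partial E|(S_tz)\,\mathsf d(S_tz,z')-\tfrac\lambda2\mathsf d^2(S_tz,z').$$

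Fix $o$ with $E(o)<\infty$, and set $R(z)=1+\mathsf d(z,o)$. By (F3), $E\ge-CR^2$. By (F1), $R(S_tz)\le C_TR(z)$ for $t\le T$. Hence (F2) with $z'=o$ gives
$$|E(S_tz)|+|\partial E|^2(S_tz)\le C_{\delta,T}R(z)^2\qquad(0<\delta\le t\le T).$$
Together with (F1) and (F3), this shows that for $R(z),R(z')\le k$ and $s,t\in[\delta,T]$,
$$\mathsf d(S_tz,S_sz')+k^{-1}|E(S_tz)-E(S_sz')|\le C_{\delta,T}\big(\mathsf d(z,z')+k|t-s|\big).\tag{2.3}$$

## 3. Proof of Theorem A

Write $R$ for $R(u)\in H^1(\Omega)$. Let $g\in C_c^\infty(\Omega)$ be such that $\phi=Gg\ge0$.

**Step 1: integrability.** Put $R_k=\min(R,k)$. Testing $-\Delta\phi=g$ with $R_k^2\phi$ and using Young's inequality gives
$$\int R_k^2|\nabla\phi|^2\le2\int|g|\phi R^2+4\int\phi^2|\nabla R|^2.$$
Thus $R\nabla\phi\in L^2$. Now apply (2.2) to $F=R_k^2$ with $g\ge0$, $g\not\equiv0$, and let $k\to\infty$. This gives
$$(R^b)^2\in L^1(\omega).\tag{3.1}$$
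In particular $E(u^b)^-\in L^1(\omega)$.

**Step 2: the perturbation.** For $0<\delta\le1$ and $0\le\varepsilon\le1$, put
$$\tau=\delta+\varepsilon\phi,\qquad w=S_\tau u,\qquad F=E(w).$$
By (2.3), $w$ and $F$ are locally absolutely continuous on almost every line, and
$$|\partial_\theta w|+R^{-1}|\partial_\theta F|\le C\big(|\partial_\theta u|+R|\nabla\phi|\big)\in L^2.$$
So $w\in H^1$, $F\in W^{1,1}$, and $|\nabla\phi||\nabla F|\in L^1$.

The functions $\chi(R/k)F$ belong to $H^1$. They are bounded by $CR^2$, and their gradients are bounded by $|\nabla F|+CR|\nabla R|$. Apply (2.2) to them and let $k\to\infty$. Step 1 and dominated convergence give
$$\int\nabla\phi\cdot\nabla F=\int g\,\big(F-P[E(S_\delta u^b)]\big).\tag{3.2}$$

If $t=\tau(x)\ge s=\tau(x')$, apply (F2) with time $t-s$ to the points $S_su(x)$ and $S_su(x')$. With (F1), this gives
$$e^{\lambda(t-s)}\mathsf d^2(w(x),w(x'))+2I_{t-s}\big(F(x)-F(x')\big)\le e^{-2\lambda s}\mathsf d^2(u(x),u(x')).$$
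Divide by $|x-x'|^2$, pass to the limit along lines, and average as in (2.1). We obtain
$$e(w)+2\varepsilon\nabla\phi\cdot\nabla F\le e^{-2\lambda\tau}e(u).$$
By (3.2),
$$\mathrm{Dir}(S_\tau u)+\varepsilon\int gE(S_\tau u)\le\tfrac12\int e^{-2\lambda\tau}e(u)+\varepsilon\int gP[E(S_\delta u^b)].\tag{3.3}$$

**Step 3: the inequality.** Suppose that $g\ge0$, or that $E(u)\in L^1_{\rm loc}$. We have $-CR^2\le E(S_\tau u)\le E(u)$ with $C$ independent of $\delta$ and $\varepsilon$, and likewise on the boundary. So the limits below are justified by monotone convergence in the first case and by dominated convergence in the second.

As $\delta\to0$, $S_\tau u\to S_{\varepsilon\phi}u$ in $L^2$. By (3.3) and lower semicontinuity, the limit belongs to $H^1$. Its trace is $u^b$, so its energy is at least $\mathrm{Dir}(u)$. Subtract $\mathrm{Dir}(u)$, divide by $\varepsilon$, and let $\varepsilon\to0$:
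$$\int gE(u)+\lambda\int\phi\,e(u)\le\int gP[E(u^b)].\tag{3.4}$$

Taking all $g\ge0$ shows that $E(u)\in L^1_{\rm loc}$ and that $E(u)+\lambda Ge(u)\le P[E(u^b)]$ a.e. We may then take $0\le\phi\in C_c^\infty(\Omega)$ and $g=-\Delta\phi$. The right side of (3.4) vanishes, so $\nu\ge0$.

Thus $E(u)+\lambda Ge(u)$ agrees a.e. with a subharmonic function that has Riesz measure $\nu$ and harmonic majorant $P[E(u^b)]$. By the Riesz decomposition theorem, the left side of (1.2) is its least harmonic majorant. This proves "$\le$" in (1.2).

**Step 4: equality.** Let $g\ge0$, and for $s>0$ set
$$\phi_s=\int_0^\phi\big(1-\chi(r/s)\big)\,dr\in C_c^\infty(\Omega).$$
Then $\phi_s\uparrow\phi$ as $s\downarrow0$, and
$$g+\Delta\phi_s=\chi(\phi/s)g-s^{-1}\chi'(\phi/s)|\nabla\phi|^2\ge0.$$
Since $F=E(S_\delta u)\le E(u)$,
$$\int gE(u)+\int\phi_s\,\big(d\nu+\lambda e(u)\,dx\big)=\int(g+\Delta\phi_s)E(u)\ge\int gF-\int\big(1-\chi(\phi/s)\big)\nabla\phi\cdot\nabla F.$$
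By (3.2) with $\varepsilon=0$, the right side tends to $\int gP[E(S_\delta u^b)]$ as $s\to0$. The left side tends to $\int g\,(E(u)+G\nu+\lambda Ge(u))$. Letting $\delta\to0$ proves "$\ge$" in (1.2). ∎

## 4. Proof of Theorem B

Projection onto $D$ induces a 1-Lipschitz retraction of $\mathcal P_2:=\mathcal P_2(\mathbb R^n)$ onto $\mathcal P_2(D)$. Hence a harmonic map into $\mathcal P_2(D)$ is also harmonic into $\mathcal P_2$. We write $u_x=u(x)$ and $u_\zeta(x)=\int\zeta\,du_x$.

If $\rho$ is the density of the absolutely continuous part of $\mu$, and $t>0$, define
$$E_t(\mu)=\int J_t(\rho)\,dy+\mathfrak s(\mu),\qquad J_t(r)=r-\frac{r}{1+tr^{1/n}}.$$
The function $J_t$ is nonnegative and strictly convex, and $J_t(r)/r\to1$ as $r\to\infty$. So $E_t$ is lower semicontinuous [AFP, Theorem 2.34]. Also $0\le E_t\le1$, and $E_t\downarrow\mathfrak s$ as $t\downarrow0$.

**Lemma 4.1.** *The functionals $E_t$ and $-e^{-H/n}$ are $\mathrm{EVI}_0$ on $\mathcal P_2$. So is $\mu\mapsto\int\zeta\,d\mu$ for convex $\zeta\ge0$ of at most quadratic growth. For $\zeta=|y|^2/2$ it is $\mathrm{EVI}_1$.*

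*Proof.* All these functionals are finite and lower semicontinuous. They are bounded below by $-CW_2(\cdot,\delta_0)$, since Gaussians minimize $H$ at given second moment. By [AGS, Theorem 11.2.1], it suffices to check convexity along generalized geodesics. For the potential energies this is [AGS, Proposition 9.3.2].

For the other two we use McCann's argument. Let $\sigma,\mu_0,\mu_1$ have bounded densities, and let $T_i$ be the optimal map from $\sigma$ to $\mu_i$. Put $T_a=(1-a)T_0+aT_1$ and $\mu_a=(T_a)_\#\sigma$. Then $\mu_a$ has a density $\rho_a$, and
$$\ell_a:=\rho_a(T_a)^{-1/n}=(\det\nabla T_a/\sigma)^{1/n}$$
is concave in $a$, $\sigma$-a.e. Hence
$$E_t(\mu_a)=\int\frac{t}{t+\ell_a}\,d\sigma\ \text{ is convex},\qquad e^{-H(\mu_a)/n}=\exp\int\log\ell_a\,d\sigma\ \text{ is concave}.$$
The second assertion uses that the geometric mean is concave and increasing.

For general measures, convolve all three with a small Gaussian. By Jensen's inequality this increases neither functional. Then pass to the limit, using stability of optimal plans and lower semicontinuity. ∎

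**The representative.** Let $\zeta$ be as in the lemma. By (3.1) and Theorem A, $u_\zeta$ agrees a.e. with a nonnegative subharmonic function. Such a function is locally bounded. By upper semicontinuity and the sub-mean inequality, every point is a Lebesgue point for it. Taking differences, $u_\zeta$ also has a Lebesgue value at every point when $\zeta\in C_c^\infty(\mathbb R^n)$.

Fix $x$, and let $\bar u_r=\operatorname{avg}_{B_r(x)}u$ be the linear average of the measures. For $r\le r_0$, subharmonicity gives
$$\int(|y|-k)_+^2\,d\bar u_r\le\int(|y|-k)_+^2\,d\bar u_{r_0},$$
and the right side tends to zero as $k\to\infty$. So $(\bar u_r)_{r\le r_0}$ is relatively compact in $\mathcal P_2$. Its integrals against test functions converge as $r\to0$. Hence $\bar u_r$ has a $W_2$-limit, which we call $u(x)$. This modifies $u$ only on a null set.

For $\zeta\in C_c^\infty\cup\{|y|^2\}$, the number $\int\zeta\,du(x)$ is the Lebesgue value of $u_\zeta$ at $x$. These functions generate the topology of $\mathcal P_2$, so $u(x)$ is the approximate limit of $u$ at $x$. Since $u$ is locally bounded, $\operatorname{avg}_{B_r(x)}W_2^2(u,u(x))\to0$.

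**The inequalities.** An EVI functional is lower semicontinuous and bounded below on bounded sets. Therefore
$$E(u(x))\le\liminf_{r\to0}\operatorname{avg}_{B_r(x)}E(u).\tag{4.1}$$
The averages of the superharmonic function $Ge(u)$ converge to $Ge(u)(x)$. This value is finite, by (1.2) applied to $\frac12\int|y|^2d\mu$. Averaging (1.2) and using $G\nu\ge0$ proves part 1.

The functional $-e^{-H/n}$ is nonpositive, so it satisfies the boundary hypothesis automatically. This gives the inequality in part 2. If $H(u^b)<\infty$ on a set of positive measure, the right side of that inequality is positive throughout $\Omega$. By Theorem A, $e^{-H(u)/n}$ then agrees a.e. with a positive superharmonic function $h$, and $-n\log h$ is subharmonic. ∎

## 5. Proof of Theorem C

### 5.1. Velocities

A *velocity* of $u\in L^2(\Omega,\mathcal P_2)$ is a field $v=(v_1,\dots,v_d)$, with $v_i\in L^2(du_x\,dx;\mathbb R^n)$, such that
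$$\partial_iu+\operatorname{div}_y(v_iu)=0\quad\text{in }\Omega\times\mathbb R^n,\qquad i=1,\dots,d.\tag{5.1}$$
Equivalently, $\partial_iu_\zeta=\int\nabla\zeta\cdot v_i\,du_x$ for all $\zeta\in C_c^\infty(\mathbb R^n)$. For compact $D$ the next lemma is due to Lavenant [L].

**Lemma 5.1.** *A map $u\in L^2(\Omega,\mathcal P_2)$ belongs to $H^1$ if and only if it has a velocity. Every velocity satisfies $e(u)\le\int|v|^2du_x$ a.e. If $u\in H^1$, some velocity gives equality; we call it optimal.*

*Proof.* Suppose $v$ is a velocity, and restrict (5.1) to almost every line parallel to $\theta$. By [AGS, Lemma 8.1.2 and Theorem 8.3.1], $u$ is absolutely continuous there, with $|\partial_\theta u|\le\|\sum_i\theta_iv_i\|_{L^2(u_x)}$. Now use (2.1).

Conversely, if $u\in H^1$, the same theorem gives
$$\Big|\iint\partial_\theta\zeta\,du_xdx\Big|\le\big\||\partial_\theta u|\big\|_{L^2(\Omega)}\|\nabla_y\zeta\|_{L^2(du_xdx)}\qquad\text{for }\zeta\in C_c^\infty(\Omega\times\mathbb R^n).$$
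So the equation in direction $\theta$ has a unique solution $v_\theta$ in the closure of $\{\nabla_y\zeta\}$, and its norm is at most $\||\partial_\theta u|\|_{L^2}$. By uniqueness, $v_\theta$ is linear in $\theta$. Averaging over $\theta$ gives $\iint|v|^2du_xdx\le\int e(u)$, which forces pointwise equality. ∎

### 5.2. Two conservation laws

**Proposition 5.2.** *Let $u$ be harmonic, with optimal velocity $v$.*

*(a) The function $\mathfrak s(u_x)$ is a.e. constant in $\Omega$.*

*(b) Let $f:\Omega\times\mathbb R^n\to[-1,1]$ be Borel, and suppose that $fu$ solves (5.1) with the same $v$. Then $\int\beta(f)\,du_x$ is a.e. constant, for every $\beta\in C([-1,1])$.*

*Proof.* For each $x$, let $Y$ have law $u_x$, and let $Z$ be an independent standard Gaussian in $\mathbb R^n$. Then $Y^\varepsilon=Y+\varepsilon Z$ has density $\rho^\varepsilon=u_x*\gamma_\varepsilon>0$, where $\gamma_\varepsilon$ is the density of $\varepsilon Z$. For a function $h(x,y)$ put
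$$h^\varepsilon=\frac{(hu_x)*\gamma_\varepsilon}{\rho^\varepsilon},\qquad\hat h=h(x,Y)-h^\varepsilon(x,Y^\varepsilon).$$
Thus $h^\varepsilon(x,Y^\varepsilon)=\mathbb E[h(x,Y)\mid Y^\varepsilon]$. Differentiating the Gaussian gives
$$\nabla_yh^\varepsilon(x,Y^\varepsilon)=-\varepsilon^{-1}\,\mathbb E[\hat hZ\mid Y^\varepsilon].\tag{5.2}$$

Since $\Omega$ is connected, it suffices to prove constancy on each ball $U\Subset\Omega$. Write $\|A\|_2^2=\int_U\mathbb E|A|^2dx$.

*The commutator estimate.* Take $\eta\in C_c^\infty(\Omega)$ equal to $1$ on $U$. Let $w_x$ be the law of $Y'=Y+\varepsilon\eta(x)Z$. Testing (5.1) with $\zeta(x,y+\varepsilon\eta(x)z)$ and averaging in $z$ shows that $w$ has the velocity
$$\mathbb E\big[v_i(x,Y)+\varepsilon\,\partial_i\eta\,Z\ \big|\ Y'\big].$$
Before conditioning, the total mean square of these vectors is $e(u)+n\varepsilon^2|\nabla\eta|^2$. Conditioning does not increase it, and on $U$ it subtracts exactly $\mathbb E|\hat v|^2$. Since $w=u$ near $\partial\Omega$,
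$$2\,\mathrm{Dir}(u)\le2\,\mathrm{Dir}(w)\le2\,\mathrm{Dir}(u)+n\varepsilon^2\int|\nabla\eta|^2-\|\hat v\|_2^2.$$
Hence
$$\|\hat v\|_2^2\le n\varepsilon^2\int_\Omega|\nabla\eta|^2.\tag{5.3}$$

*The regularized equations.* Let $c_i=(fv_i)^\varepsilon-f^\varepsilon v_i^\varepsilon$, so that $c_i(x,Y^\varepsilon)=\mathbb E[f(x,Y)\hat v_i\mid Y^\varepsilon]$. Convolving (5.1) gives
$$\partial_i\rho^\varepsilon+\operatorname{div}_y(\rho^\varepsilon v_i^\varepsilon)=0,\qquad\partial_i(\rho^\varepsilon f^\varepsilon)+\operatorname{div}_y(\rho^\varepsilon f^\varepsilon v_i^\varepsilon+\rho^\varepsilon c_i)=0.$$
The densities and the two fluxes are smooth in $y$, and are integrable on $U\times\mathbb R^n$ together with their $y$-derivatives. So $\rho^\varepsilon$ and $\rho^\varepsilon f^\varepsilon$ lie in $W^{1,1}(U\times\mathbb R^n)$. The chain rule therefore applies to Lipschitz functions of this pair that are $C^1$ where $\rho^\varepsilon>0$. We also use that an integrable vector field on $\mathbb R^n$ with integrable divergence has divergence of integral zero.

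*Proof of (a).* For $L\ge1$ let $b(r)=r\chi(L^{-1}\log r)$. Then $|rb'(r)-b(r)|\le Cr/L$, and
$$\partial_ib(\rho^\varepsilon)+\operatorname{div}_y\big(b(\rho^\varepsilon)v_i^\varepsilon\big)=-\big(\rho^\varepsilon b'(\rho^\varepsilon)-b(\rho^\varepsilon)\big)\operatorname{div}_yv_i^\varepsilon.$$
By (5.2) and (5.3),
$$\int_U\Big|\nabla_x\int b(\rho^\varepsilon)\,dy\Big|\,dx\le\frac{C}{L\varepsilon}\|\hat v\|_2\|Z\|_2\le\frac{C'}L,$$
with $C'$ independent of $\varepsilon$ and $L$.

As $\varepsilon\to0$, $\rho^\varepsilon(x,\cdot)$ converges a.e. to the density $\rho_x$ of the absolutely continuous part of $u_x$. The measures $\rho^\varepsilon dy$ are tight, and $0\le b(\rho^\varepsilon)\le\min(\rho^\varepsilon,e^{2L})$. Hence $\int b(\rho^\varepsilon)\,dy\to\int b(\rho_x)\,dy$. As $L\to\infty$, this tends to $1-\mathfrak s(u_x)$.

All these functions of $x$ take values in $[0,1]$, so both limits hold in $L^1(U)$. Thus $\mathfrak s(u)$ has zero distributional gradient.

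*Proof of (b).* By uniform approximation we may assume $\beta\in C^2$. The chain rule gives
$$\partial_i\big(\rho^\varepsilon\beta(f^\varepsilon)\big)+\operatorname{div}_y\big(\rho^\varepsilon\beta(f^\varepsilon)v_i^\varepsilon+\rho^\varepsilon\beta'(f^\varepsilon)c_i\big)=\rho^\varepsilon\beta''(f^\varepsilon)\nabla_yf^\varepsilon\cdot c_i.$$
By (5.2) and (5.3),
$$\int_U\Big|\nabla_x\int\beta(f^\varepsilon)\rho^\varepsilon dy\Big|\,dx\le C\varepsilon^{-1}\|\hat fZ\|_2\|\hat v\|_2\le C'\|\hat fZ\|_2.\tag{5.4}$$

Conditional expectation is the best $L^2$ approximation. So for fixed $x$ and any $\zeta\in C_b(\mathbb R^n)$,
$$\limsup_{\varepsilon\to0}\mathbb E|\hat f|^2\le\lim_{\varepsilon\to0}\mathbb E|f(x,Y)-\zeta(Y^\varepsilon)|^2=\int|f-\zeta|^2du_x.$$
The right side can be made arbitrarily small. Since $|\hat f|\le2$, it follows that $\hat f\to0$ in $L^4(dx\otimes\mathbb P)$. Thus the right side of (5.4) tends to zero, while $\int\beta(f^\varepsilon)\rho^\varepsilon dy\to\int\beta(f)\,du_x$ in $L^1(U)$. The limit has zero gradient. ∎

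**Corollary 5.3.** *If $u^0,u^1$ are harmonic with the same trace, then $\|u^0_x-u^1_x\|$ is a.e. constant.*

*Proof.* Let $v^0,v^1$ be optimal velocities. Put $u=\frac12(u^0+u^1)$, and write $u^0=(1+f)u$ and $u^1=(1-f)u$ with $|f|\le1$. Then $v=\frac{1+f}2v^0+\frac{1-f}2v^1$ is a velocity of $u$, and
$$|v|^2=\tfrac{1+f}2|v^0|^2+\tfrac{1-f}2|v^1|^2-\tfrac{1-f^2}4|v^0-v^1|^2.$$
The map $u$ has the same trace as $u^0$ and $u^1$. Minimality therefore forces $u$ to be harmonic, $v$ to be optimal, and $(1-f^2)(v^0-v^1)=0$.

The last identity says that $vu^0=v^0u^0$. So $fu=u^0-u$ solves (5.1) with velocity $v$. Apply Proposition 5.2(b) with $\beta(f)=2|f|$. ∎

### 5.3. Evaluating the constants at the boundary

Write $u^0=u$ and $u^1=\tilde u$. Let $m_1$ and $m_2$ be the a.e. values of $\mathfrak s(u^0_x)$ and $\frac12\|u^0_x-u^1_x\|$.

By Section 2 and Fubini's theorem, for a.e. $\xi\in\partial\Omega$ there are points $x_k\to\xi$ at which both values are taken, and such that, with $\mu=u^b(\xi)$,
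$$\mu_k^j:=u^j(x_k)\to\mu\ \text{ in }W_2\quad(j=0,1),\qquad P[E_1(u^b)](x_k)\to E_1(\mu).$$
Theorem B gives $\limsup_kE_1(\mu_k^j)\le E_1(\mu)$.

Let $\rho_k^j$ and $\rho$ be the densities of the absolutely continuous parts of $\mu_k^j$ and $\mu$. Since $\mathfrak s$ is affine,
$$\int\Big[\tfrac12J_1(\rho_k^j)+\tfrac12J_1(\rho)-J_1\Big(\tfrac{\rho_k^j+\rho}2\Big)\Big]dy=\tfrac12E_1(\mu_k^j)+\tfrac12E_1(\mu)-E_1\Big(\tfrac{\mu_k^j+\mu}2\Big).$$
The integrand is nonnegative. By lower semicontinuity of $E_1$, the right side has upper limit at most zero. So along a subsequence the integrand tends to zero a.e.

By strict convexity, the integrand, as a function of $\rho_k^j$, is strictly decreasing on $[0,\rho]$ and strictly increasing on $[\rho,\infty)$. Hence $\rho_k^j\to\rho$ a.e. for $j=0,1$. Fatou's lemma now gives
$$\max(m_1,m_2)\le\limsup_k\Big(1-\int\min(\rho_k^0,\rho_k^1)\,dy\Big)\le1-\int\rho\,dy=\mathfrak s(u^b(\xi)).$$
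Thus $m_1,m_2\le s_*$.

Now let $x\in\Omega$ be arbitrary. The averages satisfy $\frac12\|\bar u_r^0-\bar u_r^1\|\le m_2$, and this bound passes to the limit $r\to0$. By (4.1) and subharmonicity of $E_t(u)$, for a fixed small $r$,
$$\mathfrak s(u(x))\le E_t(u(x))\le\operatorname{avg}_{B_r(x)}E_t(u).$$
The right side tends to $m_1$ as $t\to0$. This proves both bounds at every point.

### 5.4. Sharpness

Let $\Omega$ be an annulus, or an interval if $d=1$. Let $h$ be harmonic, with values $0$ and $1$ on the two boundary components. Fix $s\in[0,1]$ and an absolutely continuous $\sigma\in\mathcal P_2$ supported outside $B_3$. Put
$$u^\pm=\tfrac s2(\delta_{y_\pm}+\delta_{-y_\pm})+(1-s)\sigma,\qquad y_\pm=(1-h)e_1\pm he_2.$$

The two maps have the same boundary values $\mu_0,\mu_1$, and $W_2(\mu_0,\mu_1)=\sqrt{2s}$. Any $w$ with this trace satisfies
$$\mathrm{Dir}(w)\ge\tfrac12\int|\nabla W_2(w,\mu_0)|^2\ge s\int|\nabla h|^2\ge\mathrm{Dir}(u^\pm).$$
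So both maps are harmonic, and $\mathfrak s(u^\pm)=\frac12\|u^+-u^-\|=s=s_*$ throughout $\Omega$. ∎

## 6. Proof of Theorem D

Let $B$ and $\mathbb S$ be the unit ball and sphere of $\mathbb R^d$, and write $x=r\theta$. Matrices carry the Frobenius norm unless stated otherwise.

### 6.1. Dimensions $d\le5$

First let $3\le d\le5$. Then $d-2$ exceeds the sharp Hardy constant $(d-2)^2/4$. So there is $\psi\in C_c^\infty(0,1)$ with
$$\int_0^1\big(\psi'^2-(d-2)r^{-2}\psi^2\big)r^{d-1}dr<0.$$
After multiplying $\psi$ by a small constant, we obtain
$$\kappa:=\frac1{d-1}\int_0^1\Big(\psi'^2+\frac{d-1-(d-2)\sin^2\psi}{r^2}\Big)r^{d-1}dr<\frac1{d-2}.$$

**An averaging extension.** Given $x=r\theta$, let $\tau$ be a uniformly distributed unit vector in $\theta^\perp$, and set
$$\xi=\cos\psi(r)\,\theta+\sin\psi(r)\,\tau.$$
For $g\in C^1(\mathbb S)$ define $Tg(x)=\mathbb E\,g(\xi)$. Differentiating radially, and along rotations in planes containing $\theta$, gives
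$$\nabla Tg=\mathbb E[V^{\mathsf T}\nabla_{\mathbb S}g(\xi)].\tag{6.1}$$
Here $V:\mathbb R^d\to\xi^\perp$ is the linear map with
$$V\theta=\psi'(\cos\psi\,\tau-\sin\psi\,\theta),\qquad Va=r^{-1}\big(\cos\psi\,a-\sin\psi\,(\tau\cdot a)\theta\big)\quad(a\perp\theta).$$
The quantity $|V|^2$ equals the bracket in the definition of $\kappa$.

Fix $r$ and let $\theta$ be uniform. The joint law of $(\xi,VV^{\mathsf T})$ is then $O(d)$-invariant. So $\xi$ is uniform, and $\mathbb E[VV^{\mathsf T}\mid\xi]$ is $|V|^2/(d-1)$ times the projection onto $\xi^\perp$. Consequently, for every field $Q$ of nonnegative symmetric matrices on $\mathbb S$,
$$\int_B\mathbb E\operatorname{tr}\big(V^{\mathsf T}Q(\xi)V\big)\,dx\le\kappa\int_{\mathbb S}\operatorname{tr}Q.\tag{6.2}$$
In particular, $T$ extends to a bounded operator $H^1(\mathbb S)\to H^1(B)$. The function $Tg$ has trace $g$, and (6.1) remains valid.

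**Comparison.** Let $v$ be an optimal velocity of $u$, viewed as an $n\times d$ matrix. Fix a center, and a countable family of $\zeta$ that is dense in $C_c^\infty(\mathbb R^n)$ for the $C^1$ norm. For almost every radius, the following hold on the corresponding sphere:

* The restriction of each $u_\zeta$ is its trace and belongs to $H^1$, with tangential gradient given by $v$.
* We have $e(u)=\int|v|^2du_\xi$ a.e., and this function and $\int|y|^2du_\xi$ are integrable.

Rescale such a ball to $B$. Define $w_x=\mathbb E\,u_\xi$ in $B$ and $w=u$ outside $B$. Then $w_\zeta=T(u_\zeta)$ in $B$, so $w_\zeta\in H^1(\Omega)$.

By (6.1), $w$ has a velocity equal to $v$ outside $B$ and to $\mathbb E[v(\xi,Y)V\mid Y]$ in $B$, where $Y$ has conditional law $u_\xi$ given $\tau$. Minimality, Jensen's inequality, and (6.2) with $Q=\int v^{\mathsf T}v\,du_\xi$ give
$$\int_Be(u)\le\int_Be(w)\le\kappa\int_{\mathbb S}e(u).$$

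Undoing the rescaling, $\int_{B_r}e(u)\le\kappa r\int_{\partial B_r}e(u)$ for a.e. $r$. Hence $r^{-1/\kappa}\int_{B_r}e(u)$ is nondecreasing, for every center.

Choose $\alpha\in(0,1)$ with $d-2+2\alpha\le1/\kappa$. For each $\mu$, the function $W_2(u(\cdot),\mu)$ has squared gradient at most $e(u)$, and every point is a Lebesgue point for it. Morrey's Dirichlet growth theorem, applied with $\mu=u(x')$, gives the stated estimate.

If $d\le2$, add $3-d$ dummy variables. By slicing (5.1), the extended map minimizes energy under compactly supported changes, which is all we used. This proves part 1.

### 6.2. Dimensions $d\ge6$

We calibrate the map $x/|x|$ and then transplant it into Wasserstein space.

**The calibration.** Put $k=\frac{d-1}{2(d-2)}$, so that $x/|x|$ has energy $k|\mathbb S|$ on $B$. For $\xi\in\mathbb S$ let $t=\theta\cdot\xi$ and $q=1-t=\frac12|\xi-\theta|^2$. Define
$$\varphi(x,\xi)=r^{-1}\big(\xi+(t+k-2)\theta\big)\in\mathbb R^d.$$
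With $\nabla_\xi$ the spherical gradient, direct computation gives
$$r^2\operatorname{div}_x\varphi=-t+(d-2)(t+k-2),\qquad r^2|\nabla_\xi\varphi|^2=d+2-3t^2.$$
Therefore $\varphi(\theta,\theta)\cdot\theta=k$, and
$$r^2\big(\operatorname{div}_x\varphi+\tfrac12|\nabla_\xi\varphi|^2\big)=-(d-6)q-\tfrac32q^2\le-\tfrac32q^2.\tag{6.3}$$

**A projection onto the sphere.** For large $N$ let
$$M=\big\{\sqrt{N/2}\,(g_1,\dots,g_N):g_j\in SO(d)\big\}\subset\mathbb R^{Nd^2},\qquad\pi=g_1\cdots g_Ne_1\in\mathbb S.$$
A skew matrix $A$ satisfies $|A\xi|\le|A|/\sqrt2$ for unit $\xi$. Along a curve in $M$ we thus have
$$|\dot\pi|\le\frac1{\sqrt2}\sum_j|\dot g_j|\le\Big(\frac N2\sum_j|\dot g_j|^2\Big)^{1/2}.$$
So the differential of $\pi$ has operator norm at most $1$.

The reach of $M$ is at least $c_d\sqrt N$. Extend $\pi$ to the $3N^{1/4}$-neighborhood of $M$ by composing with the nearest-point projection. The differential of the extension has operator norm at most $1+CN^{-1/4}$. Set
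$$\chi_N(y)=\chi\big(N^{-1/4}\operatorname{dist}(y,M)\big),\qquad\Phi(x,y)=\chi_N(y)\,\varphi(x,\pi(y)).$$
Since $|\nabla\chi_N|\le CN^{-1/4}$ and $\chi_N^2\le\chi_N$, inequality (6.3) gives
$$\operatorname{div}_x\Phi+\tfrac12|\nabla_y\Phi|^2\le r^{-2}\big(CN^{-1/4}-\tfrac32\chi_Nq^2\big),\qquad q=\tfrac12|\pi(y)-\theta|^2.\tag{6.4}$$

**The boundary data.** Let $h_0=I$, and take independent $h_1,\dots,h_N\in SO(d)$. The first $N-1$ are Haar distributed, and $h_N$ is uniform on the coset $\{h:he_1=\theta\}$. Let $\mu_\theta$ be the law of the point of $M$ with $g_j=h_{j-1}^{-1}h_j$. It is supported on $M\cap\{\pi=\theta\}$.

Given $\theta'$, write $\theta'=e^A\theta$ with $A$ skew and $|A|=\sqrt2\operatorname{dist}_{\mathbb S}(\theta,\theta')$. Replacing $h_j$ by $e^{jA/N}h_j$ produces $\mu_{\theta'}$ and moves each $g_j$ by at most $|A|/N$. Hence
$$W_2(\mu_\theta,\mu_{\theta'})\le\operatorname{dist}_{\mathbb S}(\theta,\theta').$$
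So $x\mapsto\mu_{x/|x|}$ has energy at most $k|\mathbb S|$. Let $u_N$ be a harmonic map with the same trace. It exists by the direct method in the compact space $\mathcal P_2(D)$, where $D$ is a closed ball containing $M$ (see [L]). Then $\mathrm{Dir}(u_N)\le k|\mathbb S|$.

**Conclusion.** The field $\Phi$ is a finite sum of products $a(x)\zeta(y)$, with $a\in H^1(B;\mathbb R^d)$ and $\zeta\in C_c^\infty$. If $v$ is an optimal velocity of $u_N$, the divergence theorem gives
$$k|\mathbb S|=\iint\Big(\operatorname{div}_x\Phi+\sum_i\nabla_y\Phi_i\cdot v_i\Big)du_N\,dx\le\iint\Big(\operatorname{div}_x\Phi+\tfrac12|\nabla_y\Phi|^2\Big)du_N\,dx+k|\mathbb S|.$$
By (6.4), $\iint\chi_Nq^2\,du_N\,dx\le CN^{-1/4}$.

The function $\big(\int\operatorname{dist}(y,M)^2du_N(x)\big)^{1/2}$ is a 1-Lipschitz function of $u_N(x)$ and has zero trace. The Poincaré and Chebyshev inequalities therefore give $\iint(1-\chi_N)\,du_N\,dx\le CN^{-1/2}$.

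The last two estimates show that
$$b_N(x):=\int\chi_N\pi\,du_N(x)\longrightarrow\frac{x}{|x|}\qquad\text{in }L^1(B).$$
Thus $\liminf_N\operatorname{diam}b_N(B_r)\ge2$ for every $r\in(0,1)$. For large $N$ the map $\chi_N\pi$ is 2-Lipschitz, so $|b_N(x)-b_N(x')|\le2W_2(u_N(x),u_N(x'))$. This proves part 2. ∎
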